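\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mV}{\mathcal V}
\newcommand{\mH}{\mathcal H^2}
\newcommand{\mC}{\mathcal C}
\newcommand{\mT}{\mathcal T}
\newcommand{\Sym}{\mathrm{Sym}_0}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\title{Homogenization of rigid suspensions\\ under an optimal moment bound on the gaps}
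\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Stokes equations with a stationary ergodic set of rigid particles that may be arbitrarily close to one another. We give a criterion for homogenization that makes sense for any closed set, and we check it through network approximation. For balls, it holds as soon as the inverse distance between neighbours is integrable. The exponent $1$ is optimal; the best known exponent was $3/2$, and was expected to be sharp. The criterion also covers floppy infinite networks, and clusters with an explicit moment bound on their diameter. In the opposite direction, we construct a suspension of balls that has finite effective viscosity and does not homogenize.
\end{abstract}

\section{Introduction}

A viscous fluid carrying many small rigid particles is expected to behave, at large scales, like a homogeneous fluid of larger viscosity. This is a homogenization problem with infinite contrast. Let $F=\bigcup I$ be a random stationary ergodic union of particles in $\R^3$, let $U$ be a bounded domain, and let $F^\eps$ be the union of the rescaled particles $\eps I$ lying inside $U$. Write $\D u=\sym\na u$ and $\sigma=2\D u^\eps-p^\eps\,\mathrm{Id}$. The velocity $u^\eps\in H^1_0(U)$ solves
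\begin{equation}\label{main}
\left\{\begin{aligned}
&-\dv\sigma=f,\quad \dv u^\eps=0&&\text{in }U\setminus F^\eps,\\
&\D u^\eps=0&&\text{in }F^\eps,\\
&\int_{\eps\pa I}\sigma\nu=\int_{\eps\pa I}x\times\sigma\nu=0&&\text{for all }\eps I\subset F^\eps .
\end{aligned}\right.
\end{equation}
One wants to know when $u^\eps$ converges to the solution $u^0\in H^1_0(U)$ of
\begin{equation}\label{target}
-\dv(2A^0\D u^0)+\na p^0=(1-\lambda)f,\qquad \dv u^0=0\qquad\text{in }U,
\end{equation}
where $\lambda$ is the volume fraction of $F$ and $A^0$ is the effective viscosity given by the usual cell formula.

\medskip\noindent
Duerinckx and Gloria \cite{DG1} proved this convergence for uniformly separated particles. Without separation, chains of close particles can carry very large stresses, and some hypothesis is needed. Three kinds have been considered; see also the review \cite{DG3}.
\begin{itemize}
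\item \emph{Moments of the gaps.} Squeezing the fluid out of a gap of width $\rho$ costs an energy of order $1/\rho$. Extending work of Zhikov on the scalar problem \cite[Chapter 8]{JKO}, Duerinckx \cite{Du} showed that $A^0$ is finite if $\E\rho^{-1}<\infty$, and that homogenization holds if $\E\rho^{-3/2}<\infty$. He expected the latter condition to be optimal in general.
\item \emph{Moments of the clusters.} Duerinckx and Gloria \cite{DG2} obtained homogenization, by $\Gamma$-convergence, when the diameter of the clusters of close particles has a moment of sufficiently high order.
\item \emph{Network energies.} For the scalar problem of perfectly conducting inclusions, G\'erard-Varet and Girodroux-Lavigne \cite{GG} attached a discrete energy to the graph of close inclusions. Their condition (H1) bounds this energy for affine data and makes the effective conductivity finite. Their condition (H2) bounds it for all data in $\ell^s$, for some finite $s$, and yields homogenization. They asked whether (H1) is enough. To our knowledge, no criterion of this kind was available for \eqref{main}.
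\end{itemize}

\noindent
We prove here one homogenization theorem for \eqref{main}, from which results of all three kinds follow. For balls, $\E\rho^{-1}<\infty$ is sufficient. So is a moment of order $8/3$ on the diameter of the clusters, or of order $4$ when $F$ is an arbitrary closed set. So is the Stokes version of (H2), in its weakest form $s=\infty$. We also show that for the Stokes system the question of \cite{GG} has a negative answer. There is a suspension of balls which satisfies (H1), has $\E\rho^{-p}<\infty$ for all $p<1$, and jams along a sequence of scales. Thus finiteness of the effective viscosity does not imply homogenization.

\medskip\noindent
The main difficulty is to cut off the corrector. Its gradient is only square integrable, whereas a resistance that is merely integrable can only absorb bounded errors. Truncations are not available for vector fields. Cut-off functions that vary only on well-chosen hypersurfaces were used by Briane and Casado-D\'iaz \cite{BC} and by Bella and Sch\"affner \cite{BS}. In dimension three, their results require coefficients in $L^p$ with $p>1$, because $H^1$ does not embed into $L^\infty$ on a surface. Two observations allow us to reach $p=1$.

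First, for a stationary field regularized at unit scale, a failure of this embedding at scale $2^j$ uses an amount $1/j$ of the energy. As $\sum 1/j=\infty$, there are good scales. (The same divergence, in Wiener's test, makes a line of $\Z^3$ recurrent \cite{IM}.) A sparse sequence of good scales suffices to replace the corrector by better ones, which can then be used at all scales. Second, incompressibility can be kept without any singular integral bound in $L^\infty$, by cutting off a vector potential with a paraproduct in the sense of Bony \cite{Bo}.

\medskip\noindent
Section \ref{sec2} contains the statements. The cut-off theorem is proved in Section \ref{sec3} and the homogenization theorem in Section \ref{sec4}. In Section \ref{sec5} we check the criterion in the cases listed above and build the counterexample. Lubrication estimates are recalled in the appendix.

\section{Statements of the main results}\label{sec2}

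\subsection{Stationary closed sets and effective viscosity}

We fix a probability space $(\Omega,\mathcal A,P)$ with a measurable, measure preserving and ergodic action $(\tau_x)_{x\in\R^3}$. A random field $g$ is stationary if $g(x+y,\omega)=g(x,\tau_y\omega)$. Throughout, $F$ is a random closed set with $F(\tau_x\omega)=F(\omega)-x$, and $\lambda=\E 1_F$. We set $Q_N=(-N,N)^3$ and $|\Psi|_2^2=|\Psi|^2+|\na\Psi|^2+|\na^2\Psi|^2$. The space of trace-free symmetric matrices is $\Sym$. We use two Hilbert spaces:
\begin{itemize}
\item $\mV$, the stationary, square integrable, mean-free matrix fields whose realizations are gradients. They satisfy Korn's inequality $\E|G|^2\le2\E|\sym G|^2$.
\item $\mH$, the stationary vector fields with $\E|\Psi|_2^2<\infty$. If $\Psi\in\mH$, then $\na\curl\Psi\in\mV$.
\end{itemize}
We refer to \cite[Chapter 7]{JKO} for this setting and for the ergodic theorem.

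\begin{definition}{\bf (Admissible fields)}
A vector field $a\in H^1_{loc}(O)$ is admissible in the open set $O$ if $\dv a=0$ in $O$ and $\D a=0$ almost everywhere in $F\cap O$.
\end{definition}

\noindent
For $S\in\Sym$, the effective viscosity is defined as in \cite{Du,DG2} by
\begin{equation}\label{cell}
A^0S:S=\inf\big\{\E|S+\sym G|^2:\ G=\na\psi\in\mV,\ Sx+\psi\text{ a.s.\ admissible in }\R^3\big\}.
\end{equation}
We say that $A^0$ is finite if this is finite for all $S$. There is then a unique minimizer $G_S$, which is linear in $S$, and $A^0\ge\mathrm{Id}$ is a symmetric map on $\Sym$.

Let $U$ be a bounded Lipschitz domain, $f\in L^{6/5}(U)$ and $\delta_0>0$. We allow any closed sets $F^\eps\subset\eps F\cap U$ such that
\begin{equation}\label{Feps}
d(F^\eps,\pa U)\ge\delta_0\eps,\qquad F^\eps\cap K=\eps F\cap K\ \text{ for each compact $K\subset U$ and $\eps$ small.}
\end{equation}
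For particles of bounded size, the standard choice is the union of the $\eps I\subset U$ with $d(\eps I,\pa U)>\delta_0\eps$. The solution $u^\eps$ of \eqref{main} is understood as the minimizer of
\[
J^\eps(v)=\int_U|\D v|^2-\int_{U\setminus F^\eps}f\cdot v\quad\text{on}\quad W^\eps=\{v\in H^1_0(U):\dv v=0,\ \D v=0\text{ in }F^\eps\}.
\]
It is bounded in $H^1_0(U)$, uniformly in $\eps$ and $\omega$. We say that \emph{homogenization holds} if $A^0$ is finite and if, almost surely, $u^\eps\rightharpoonup u^0$ in $H^1_0(U)$ for all such $U$, $f$ and $F^\eps$.

\subsection{Geometry of the particles}

The main theorem needs no geometric assumption. To introduce a network, we use a variant of the assumptions of \cite{GG}. We call $F$ a \emph{regular suspension} if the following holds with deterministic constants $0<\delta'<\delta\le1/4$, all objects being chosen in a stationary way.
\begin{itemize}
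\item[(G1)] $F$ is a union of particles $I$ with disjoint interiors. Each is the closure of a Lipschitz domain, contains a ball $B(x_I,\delta)$, and has diameter at most $1/\delta$.
\item[(G2)] There is a family of \emph{gaps} $e$, with pairwise disjoint balls $V_e=B(x_e,4\delta)$. Each $V_e$ meets exactly two particles $I,J$, which $e$ is said to join. The sets $\mathring I\cap B(x_e,3\delta)$ and $\mathring J\cap B(x_e,3\delta)$ are star-shaped with respect to balls of radius $\delta'$. In orthonormal coordinates $(x',z)$ centered at $x_e$,
\[
I\cap V_e\subset\{z\ge\varphi_e(x')+\tfrac{\rho_e}2+\delta'|x'|^2\},\qquad J\cap V_e\subset\{z\le\varphi_e(x')-\tfrac{\rho_e}2-\delta'|x'|^2\},
\]
where $\rho_e\in[0,\frac12]$, $\varphi_e\in C^2(\R^2)$, $\varphi_e(0)=0$, $\na\varphi_e(0)=0$ and $|\na^2\varphi_e|\le1/\delta'$. Finally, a point of a particle at distance less than $\delta'$ from another particle lies in $B(x_e,\delta)$, for some gap $e$ joining the two.
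\end{itemize}
We denote by $n_e$ the direction of the $z$-axis. Unit balls with disjoint interiors always form a regular suspension. Take $\delta=1/20$ and any $\delta'\le10^{-3}$. The gaps are the pairs of balls at distance $\rho_e<\delta'$, the point $x_e$ is the midpoint of their centers, and $\varphi_e=0$.

\subsection{Network energy and shorts}

Particles and gaps are the nodes and edges of a multigraph of bounded degree. For a rigid motion $b$, that is, an affine field with $\D b=0$, we set $|b|_y=|b(y)|+|\na b|$. The resistance of a gap is
\[
R_e(b)=\rho_e^{-1}|b(x_e)\cdot n_e|^2+|\ln\rho_e|\,|b|_{x_e}^2 .
\]
If $\rho_e=0$, we set $R_e(0)=0$ and $R_e(b)=\infty$ for $b\ne0$. These are the classical lubrication scalings, see \cite{BBP,GH}. Let $F_N$ be the family of particles contained in $Q_N$. For rigid motions $u_I$ and $b_e$, let
\[
\mE(F_N,\{u_I\},\{b_e\})=\sum_eR_e(b_e+u_I-u_J)+\sum_{I\in F_N}|u_I|_{x_I}^2,
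\]
where $e$ runs over the gaps joining two particles $I,J$ of $F_N$, ordered as in (G2). The Stokes versions of the conditions of \cite{GG} ask that, almost surely,
\begin{align}
&\limsup_{N\to\infty}\frac1{|Q_N|}\inf_{\{u_I\}}\mE\big(F_N,\{u_I\},\{S(x_I-x_J)\}\big)<\infty\quad\text{for all }S\in\Sym,\tag{H1}\label{H1}\\
&\limsup_{N\to\infty}\frac1{|Q_N|}\sup_{|b_e|_{x_e}\le1}\ \inf_{\{u_I\}}\mE\big(F_N,\{u_I\},\{b_e\}\big)<\infty.\tag{H2}\label{H2}
\end{align}

We also borrow from \cite{GG} the idea of a \emph{short}. Here it is a stationary choice of gaps, called bridged. Its \emph{clusters} are the connected components of the multigraph in which only the bridged gaps are kept. Let $D_I$ be the Euclidean diameter of the cluster of $I$. We consider the condition
\begin{equation}\tag{H3}\label{H3}
\E\sum_{I:\,x_I\in Q_1}\Big(D_I^{8/3}+D_I^3\sum_{\substack{e\text{ gap of }I\\ \text{not bridged}}}\rho_e^{-1}\Big)<\infty .
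\end{equation}

\subsection{Homogenization results}

Our criterion says that a field which is locally close to admissible fields can be made admissible by a correction of bounded size. Call \emph{gauge} a nondecreasing function $h:[1,\infty)\to[1,\infty)$ tending to infinity. For solenoidal $w\in H^1_{loc}(\R^3)$, let
\begin{align*}
[w]_h&=\sup_{x\in\R^3,\ r\ge1}\frac1{h(r)}\inf\Big\{\Big(\fint_{B(x,r)}|\na(w-a)|^2\Big)^{1/2}:\ a\text{ admissible in }B(x,r)\Big\},\\
\cost_N(w)&=\inf\Big\{\fint_{Q_N}|\Psi|_2^2:\ \Psi\in H^2(Q_N),\ w-\curl\Psi\text{ admissible in }Q_N\Big\}.
\end{align*}

\begin{theorem}\label{thm1}{\bf (Homogenization of rigid suspensions)}
Let $F$ be any stationary ergodic closed subset of $\R^3$. Assume that for some deterministic gauge $h$, almost surely,
\begin{equation}\tag{R}\label{R}
\limsup_{N\to\infty}\ \sup_{[w]_h\le1}\cost_N(w)<\infty .
\end{equation}
Then homogenization holds.
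\end{theorem}

\begin{theorem}\label{thm2}{\bf (Sufficient conditions)}
Condition \eqref{R} is satisfied, and so homogenization holds, in each of the following cases.
\begin{itemize}
\item[a)] $F$ is a regular suspension satisfying \eqref{H2}.
\item[b)] $F$ is a regular suspension with a short satisfying \eqref{H3}.
\item[c)] $F$ is any stationary ergodic closed set and $\E\diam(O_0)^4<\infty$ for some $\delta>0$. Here $O_y$ is the connected component of $F+B(0,\delta)$ containing $y$, and is empty if there is none.
\end{itemize}
\end{theorem}

\noindent
Bridging either no gap or all gaps in b) gives the following.

\begin{corollary}\label{cor}
Let $F$ be a stationary ergodic union of unit balls with disjoint interiors, and let $\rho_I$ be the distance from $I$ to the other balls. Homogenization holds if
\begin{equation}\label{moment}
\E\sum_{I:\,x_I\in Q_1}\rho_I^{-1}<\infty .
\end{equation}
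It also holds if, for some $\delta'>0$, the clusters obtained by linking the balls at distance less than $\delta'$ satisfy $\E\sum_{x_I\in Q_1}D_I^{8/3}<\infty$.
\end{corollary}

\noindent
We turn to the weaker condition \eqref{H1}.

\begin{proposition}\label{propH1}
A regular suspension satisfying \eqref{H1} has finite effective viscosity.
\end{proposition}

\begin{theorem}\label{thm3}{\bf (Finite effective viscosity without homogenization)}
Fix $U$, $\delta_0$, and a force $f$ which is not a gradient. There is a stationary ergodic union of disjoint unit balls such that, with the standard choice of $F^\eps$:
\begin{itemize}
\item[i)] $\E\sum_{x_I\in Q_1}\rho_I^{-1}|\ln\rho_I|^{-10}<\infty$;
\item[ii)] \eqref{H1} holds, so that $A^0$ is finite and $u^0\ne0$;
\item[iii)] for two deterministic sequences $\eps_k,\eps_k'\to0$, almost surely $u^{\eps_k}\rightharpoonup0$ and $u^{\eps'_k}\rightharpoonup u^0$.
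\end{itemize}
\end{theorem}

\noindent
Some comments are in order.

\smallskip\noindent
i) By Theorem \ref{thm3}, the exponent in \eqref{moment} cannot be lowered, even among suspensions with finite effective viscosity.

\smallskip\noindent
ii) Condition \eqref{H2} allows infinite clusters together with $\E\rho^{-1}=\infty$, if the network is floppy. Suppose that $\E\sum_{x_e\in Q_1}|\ln\rho_e|<\infty$, and that every gap joins a particle of some subfamily $\mathcal J$ to a particle outside $\mathcal J$. Suppose also that each $J\in\mathcal J$ has at most three gaps, with uniformly linearly independent directions $n_e$. Take $u_I=0$ outside $\mathcal J$, and for $u_J$ a bounded translation that cancels the terms in $\rho_e^{-1}$. This gives \eqref{H2}. Infinite zigzag chains of balls are an example.

\smallskip\noindent
iii) Our results concern the velocity. Under its stronger assumption, \cite{Du} also proves convergence of the pressure, which we do not address. We do not claim that \eqref{R} is necessary, nor that the exponents $8/3$ and $4$ are optimal.

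\section{Preliminary cut-off and extension theorems}\label{sec3}

\subsection{Two selection lemmas}

Let $g\ge0$ be stationary with $\E g<\infty$, and let $\alpha\in(0,1)$ and $\Lambda>0$. We call $t\in(-N,N)$ \emph{good} if
\[
\int_{Q_{4N}\cap\{|x_k-t|<r\}}(g-\Lambda)_+\le\alpha^2N^2r\qquad\text{for all }r>0,\ k=1,2,3 .
\]
The three planes $\{x_k=t\}$ are then called good as well. A ball $B\subset Q_{4N}$ of radius $r\ge1$, at distance at most $1$ from such a plane, lies in $\{|x_k-t|<3r\}$. It therefore satisfies
\begin{equation}\label{good}
\frac rN\Big(\fint_Bg\Big)^{1/2}\le\alpha+\Lambda^{1/2}\frac rN .
\end{equation}

\begin{lemma}\label{lemgood}
There is a deterministic $\Lambda=\Lambda(g,\alpha)$ such that, almost surely, for $N$ large, the set of $t\in(-N,N)$ that are not good has measure at most $\alpha N$.
\end{lemma}

\begin{proof}
Let $g_k(t)$ be the integral of $(g-\Lambda)_+$ over $Q_{4N}\cap\{x_k=t\}$. By the ergodic theorem, $\|g_k\|_{L^1}=|Q_{4N}|(\E(g-\Lambda)_++o(1))$. If $t$ is not good, the Hardy--Littlewood maximal function of some $g_k$ exceeds $\alpha^2N^2/2$ at $t$. This happens on a set of measure at most $C\alpha^{-2}N(\E(g-\Lambda)_++o(1))$. It remains to take $\Lambda$ large.
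\end{proof}

\begin{lemma}\label{lemmax}
Let $X\ge0$ be a square integrable random variable. There are numbers $\mu_n\ge0$ with $\sum_{n\ge0}\mu_n^2\le6\,\E X^2$ such that the maximum of any $4^n$ random variables with the law of $X$ has expectation at most $2^n\mu_n$. No independence is required.
\end{lemma}

\begin{proof}
Let $X^*$ be the nonincreasing rearrangement of $X$ on $(0,1]$, and $X^{**}(s)=s^{-1}\int_0^sX^*$. Take $s=4^{-n}$. The maximum of the variables $X_l$ is at most $X^*(s)+\sum_l(X_l-X^*(s))_+$, whose expectation is $X^{**}(s)$. Set $\mu_n=2^{-n}X^{**}(4^{-n})$. As $X^{**}$ is nonincreasing, $\sum\mu_n^2\le\frac43\int_0^1(X^{**})^2$. By Hardy's inequality this is at most $\frac{16}3\E X^2$.
\end{proof}

\subsection{Cut-off of solenoidal fields}

The next proposition is the core of the paper. It does not involve $F$. It approximates a solenoidal field by one that has a stationary vector potential and that, on every ball, is close to a multiple of the original field.

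\begin{proposition}\label{propcut}
Let $G\in\mV$ with $\tr G=0$, let $h$ be a gauge and let $\kappa>0$. There is $\Phi\in\mH$ such that $\E|\na\curl\Phi-G|^2\le\kappa^2$ and, almost surely,
\[
\inf_{c\in\R}\Big(\fint_{B(x,r)}|\na\curl\Phi-cG|^2\Big)^{1/2}\le\kappa h(r)\qquad\text{for all }x\in\R^3,\ r\ge1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Dyadic potentials.} The shifts form a unitary group on $L^2(\Omega)$. For a bounded symbol $p$, the spectral theorem defines a Fourier multiplier $T_p$, with $\E|T_pG|^2=\int|p|^2d\nu$, where $\nu$ is the spectral measure of $G$. Ergodicity and $\E G=0$ give $\nu(\{0\})=0$.

Let $q\in C_c^\infty(B(0,2);[0,1])$ be radial and equal to $1$ on $B(0,1)$. Set $p_0=1-q$ and $p_i=q(2^{i-1}\cdot)-q(2^i\cdot)$ for $i\ge1$. The field $Z_i=T_{p_i/|\xi|^2}G$ is a trace-free element of $\mV$. Write $Z_i=\na\zeta_i$ and $\Phi_i=\curl\zeta_i$. The field $\Phi_i$ is a linear function of $Z_i$, and belongs to $\mH$. Since $\dv\zeta_i=0$, we have $\na\curl\Phi_i=-\Delta Z_i=T_{p_i}G$. Hence
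\[
G=\sum_{i=0}^j\na\curl\Phi_i+G_j,\qquad G_j=T_{q(2^j\cdot)}G .
\]
Define the stationary fields $X_0(x)=\|\Phi_0\|_{H^2(x+Q_4)}$ and
\[
X_i(x)=\sup_{x+Q_{2^{i+2}}}\big(4^{-i}|\Phi_i|+2^{-i}|\na\Phi_i|+|\na^2\Phi_i|\big),\qquad i\ge1 .
\]
For $i\ge1$, the embedding $H^2\subset L^\infty$, rescaled to the cube, gives
\[
\E X_i^2\le C\sum_{l=0}^44^{i(l-2)}\E|\na^l\Phi_i|^2\le C\nu(\{2^{-i}\le|\xi|\le2^{2-i}\}).
\]
In the same way, $\E\sup_{Q_{2^j}}|G_j|^2\le C\nu(\{|\xi|\le2^{1-j}\})$. Therefore
\begin{equation}\label{sumX}
\sum_{i\ge0}\E X_i^2<\infty,\qquad\lim_{j\to\infty}\E\sup_{Q_{2^j}}|G_j|^2=0 .
\end{equation}

\smallskip\noindent
\emph{Step 2. Choice of a scale.} Let $N=2^j$, $t\in(-N,N)$ and $i\le j$. Divide each of the three squares $\overline Q_N\cap\{x_k=t\}$ into $4^{j-i}$ squares of side $2^{i+1}$, and let $\mathcal Z_{i,j}(t)$ be the set of all their centers. Put
\[
M_j(t)=\sum_{i=0}^j2^{i-j}\max_{z\in\mathcal Z_{i,j}(t)}X_i(z).
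\]
Let $(\mu_{i,n})_n$ be given by Lemma \ref{lemmax} for $X_i(0)$. Then $\E M_j(t)\le3m_j$ for all $t$, where $m_j=\sum_{i=0}^j\mu_{i,j-i}$. By the Cauchy--Schwarz inequality and \eqref{sumX},
\[
\sum_{j\ge0}\frac{m_j^2}{j+1}\le\sum_{i,n\ge0}\mu_{i,n}^2<\infty,\qquad\text{so that}\qquad\liminf_{j\to\infty}m_j=0 .
\]

Fix $\theta\in(0,1/8)$. Below, $C$ is independent of $\theta$ and $j$, and $C_\theta$ is independent of $j$; both are deterministic. Apply Lemma \ref{lemgood} with $g=|G|^2$ and $\alpha=\theta^2$. Let $\mT$ be the set of good $t$ with $M_j(t)\le\theta^2$, and let
\[
\Omega_j=\Big\{|(-N,N)\setminus\mT|\le\theta N/2\quad\text{and}\quad\sup_{Q_N}|G_j|\le\theta\Big\}.
\]
The set $\{t:M_j(t)>\theta^2\}$ has expected measure at most $6N m_j/\theta^2$. Together with Lemma \ref{lemgood} and \eqref{sumX}, this shows that $P(\Omega_j)\ge1-\theta$ for infinitely many $j$. We take such a $j$.

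\smallskip\noindent
\emph{Step 3. Cut-off in one cube.} Outside $\Omega_j$, let $\eta=0$. On $\Omega_j$, let $\eta(x)=\beta(x_1)\beta(x_2)\beta(x_3)$. Here $\beta$ is the Lipschitz function equal to $1$ on $[-(1-\theta)N,(1-\theta)N]$ and to $0$ outside $(-N,N)$, whose derivative is a multiple of $1_{\mT}$ on each of the two remaining intervals. Then $|\na\eta|\le C/(\theta N)$, and $\eta$ is constant on every ball that does not meet
\[
\Pi=\{x\in\overline Q_N:\ x_k\in\mT\text{ for some }k\}.
\]
Let $\eta_i$ be the convolution of $\eta$ with a standard mollifier supported in $B(0,2^{i-1})$. Define
\[
\Phi^\sharp=\sum_{i=0}^j\eta_i\Phi_i ,
\]
which is supported in $Q_{2N}$. We have $\na\curl\Phi^\sharp=\eta G-\eta G_j+\sum_{i\le j}K_i$, where
\[
K_i=\na\curl(\eta_i\Phi_i)-\eta\na\curl\Phi_i .
\]
Since $|\eta_i-\eta|+2^i|\na\eta_i|+4^i|\na^2\eta_i|\le C2^i/(\theta N)$,
\[
|K_i|\le\frac C\theta\,2^{i-j}\big(4^{-i}|\Phi_i|+2^{-i}|\na\Phi_i|+|\na^2\Phi_i|\big).
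\]
Moreover, $K_i$ vanishes at distance more than $2^{i-1}$ from $\Pi$.

Consider a ball $B=B(x,1)$, and let $i_0$ be the smallest index, if any, such that $K_{i_0}$ does not vanish on $B$. There is $y\in\Pi$ with $|x-y|<1+2^{i_0}$. Let $t\in\mT$ be one of its coordinates. For each $i\ge i_0$ we have $B\subset B(y,3\cdot2^i)\subset z+Q_{2^{i+2}}$ for some $z\in\mathcal Z_{i,j}(t)$. Thus $\sum_i\|K_i\|_{L^2(B)}\le CM_j(t)/\theta\le C\theta$. As $|\eta G_j|\le\theta$, we obtain
\begin{equation}\label{cut1}
\|\na\curl\Phi^\sharp-\eta G\|_{L^2(B(x,1))}\le C\theta\qquad\text{for all }x .
\end{equation}

Now let $1\le r\le N$. On $B(x,r)$ we have $|\eta-\eta(x)|\le Cr/(\theta N)$. This difference vanishes unless the ball meets $\Pi$, and in that case \eqref{good} applies. With \eqref{cut1} and a covering by unit balls, we get
\begin{equation}\label{cut2}
\Big(\fint_{B(x,r)}|\na\curl\Phi^\sharp-\eta(x)G|^2\Big)^{1/2}\le C\theta+C_\theta\frac rN .
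\end{equation}
Applying \eqref{good} to $B(0,2N)\supset Q_N$, we also get, for all $x$,
\begin{equation}\label{cut3}
\Big(\fint_{B(x,N)}|\na\curl\Phi^\sharp|^2\Big)^{1/2}\le C_\theta .
\end{equation}

\smallskip\noindent
\emph{Step 4. Averaging.} Define the stationary fields
\[
\Phi(x,\omega)=\frac1{|Q_N|}\int_{\R^3}\Phi^\sharp(x-y,\tau_y\omega)\,dy,\qquad\bar\eta(x,\omega)=\frac1{|Q_N|}\int_{\R^3}\eta(x-y,\tau_y\omega)\,dy .
\]
Then $\Phi\in\mH$, $0\le\bar\eta\le1$ and $\E\bar\eta\ge(1-\theta)^4$. We have $G(\cdot-y,\tau_y\omega)=G(\cdot,\omega)$, and on $B(x,N)$ only the points $y\in x+Q_{3N}$ contribute to the integrals. By Minkowski's inequality, \eqref{cut1}--\eqref{cut3} hold for $(\Phi,\bar\eta)$ in place of $(\Phi^\sharp,\eta)$, with constants multiplied by $27$.

By \eqref{cut1}, $\E|\na\curl\Phi-G|^2\le C\theta^2+2\E(1-\bar\eta)|G|^2$. This is at most $\kappa^2$ for $\theta$ small, uniformly in $j$, because $\E(1-\bar\eta)\le4\theta$. Next, use \eqref{cut2} for $r\le N$, and use \eqref{cut3} with $c=0$ and a covering for $r\ge N$. The infimum in the statement is then at most $C\theta+C_\theta\min(1,r/N)$. Since $h$ tends to infinity,
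\begin{equation}\label{gauge}
\sup_{r\ge1}\frac{\min(1,r/N)}{h(r)}\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}
We conclude by taking first $\theta$ small and then $j$ large.
\end{proof}

\subsection{Stationary corrections}

\begin{lemma}\label{lemstat}
Let $w$ be a random solenoidal field with stationary square integrable gradient, and let $M>0$. Assume that $\limsup_N\cost_N(w)\le M$ on a non-negligible subset of $\Omega$. Then there is $\Psi\in\mH$ such that $w-\curl\Psi$ is almost surely admissible in $\R^3$ and $\E|\Psi|_2^2\le CM$, with $C$ universal.
\end{lemma}

\begin{proof}
For $k\ge1$, let $\Psi_k$ minimize $\E\big(|\Psi|_2^2+k1_F|\D w-\D\curl\Psi|^2\big)$ over $\mH$, and let $\gamma_k$ be the minimum. Put $\sigma_k=k1_F(\D w-\D\curl\Psi_k)$. The Euler--Lagrange equation gives $\gamma_k=\E\,\sigma_k:\D w$. As usual, testing it with convolutions of random variables against deterministic test functions shows that, almost surely,
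\[
(\Psi_k,\Theta)_{H^2(\R^3)}=\int\sigma_k:\D\curl\Theta\qquad\text{for all compactly supported }\Theta\in H^2 .
\]
Fix a realization for which this identity, the hypothesis and the ergodic theorem hold. For $N$ large there is $\Psi^N$ with $\|\Psi^N\|^2_{H^2(Q_N)}\le2M|Q_N|$ and $\D\curl\Psi^N=\D w$ in $F\cap Q_N$. Take $\Theta=\chi\Psi^N$, where $\chi\in C_c^\infty(Q_N)$ equals $1$ on $Q_{N-1}$ and has bounded derivatives. As $\sigma_k$ vanishes outside $F$,
\[
\int_{Q_{N-1}}\sigma_k:\D w\le C(M|Q_N|)^{1/2}\big(\|\Psi_k\|_{H^2(Q_N)}+\|\sigma_k\|_{L^2(Q_N\setminus Q_{N-1})}\big).
\]
Divide by $|Q_N|$ and let $N\to\infty$. We find $\gamma_k\le C(M\gamma_k)^{1/2}$, so $\gamma_k\le CM$. Any weak limit point of $(\Psi_k)$ in $\mH$ has the required properties.
\end{proof}

\section{Proof of the homogenization theorem}\label{sec4}

In this section we assume \eqref{R} and prove Theorem \ref{thm1}. As in \cite{DG2}, we argue by matching upper and lower bounds on the energy.

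\subsection{Correctors with a stationary vector potential}

\begin{proposition}\label{propcor}
The effective viscosity is finite. For all $S\in\Sym$ and $\kappa>0$, there is $\Psi_S\in\mH$ such that $Sx+\curl\Psi_S$ is almost surely admissible and $\E|\na\curl\Psi_S-G_S|^2\le\kappa^2$.
\end{proposition}

\begin{proof}
Fix $M$ such that the $\limsup$ in \eqref{R} is at most $M$ on a non-negligible set. Taking $a=0$ shows that $[Sx]_h\le|S|$. By homogeneity and Lemma \ref{lemstat}, there is $\Psi^0\in\mH$ with $Sx-\curl\Psi^0$ admissible. Hence $A^0$ is finite.

The field $G=G_S+\na\curl\Psi^0\in\mV$ is the gradient of a difference of two admissible fields. So $cG$ is the gradient of an admissible field for every $c\in\R$. The potential $\Phi$ given by Proposition \ref{propcut} therefore satisfies $[\curl\Phi]_h\le\kappa$ almost surely. By Lemma \ref{lemstat} again, there is $\Psi^1\in\mH$ with $\curl(\Phi-\Psi^1)$ admissible and $\E|\Psi^1|_2^2\le CM\kappa^2$. Put $\Psi_S=\Phi-\Psi^1-\Psi^0$. Then $Sx+\curl\Psi_S$ is admissible and $\E|\na\curl\Psi_S-G_S|^2\le C(1+M)\kappa^2$. As $\kappa$ is arbitrary, this proves the claim.
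\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{propup}
Almost surely, for every solenoidal $u\in C_c^\infty(U)$ and every $\gamma>0$, there are $v^\eps\in W^\eps$ with $v^\eps\rightharpoonup u$ in $H^1_0(U)$ and
\[
\limsup_{\eps\to0}\int_U|\D v^\eps|^2\le\int_UA^0\D u:\D u+\gamma .
\]
\end{proposition}

\begin{proof}
After a dilation we may assume $U\subset Q_1$. Let $N=1/\eps$. Let $S_1,\dots,S_5$ be an orthonormal basis of $\Sym$, and write $\D u=\sum_mc_mS_m$. Let $\Psi_m=\Psi_{S_m}$ be given by Proposition \ref{propcor} for a small $\kappa$. Apply Lemma \ref{lemgood} with $g=\sum_m|\Psi_m|_2^2$ and a small $\alpha=\theta$. We take $\kappa$ and $\theta$ rational, so that the exceptional set of realizations does not depend on $u$ or $U$. The constants $C$ may depend on $u,\kappa,\delta_0,\omega$, but not on $\theta$ or on $N$, which is large.

Let $T$ be the primitive, vanishing at $0$, of the convolution of the indicator function of the good set with a fixed mollifier supported in $(-\frac12,\frac12)$. Then $|T'|+|T''|\le C$, and $|T(t)-t|\le\theta N+1$ for $|t|\le N$. Define
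\[
\eta_m(y)=c_m\Big(\frac{T(y_1)}N,\frac{T(y_2)}N,\frac{T(y_3)}N\Big),\qquad w=Nu(\cdot/N)+\curl\sum_m\eta_m\Psi_m .
\]
For $\theta$ small, $w$ has compact support in $NU$. Moreover,
\begin{equation}\label{eta}
|\eta_m-c_m(\cdot/N)|\le C\theta,\qquad|\na\eta_m|+|\na^2\eta_m|\le C/N .
\end{equation}

We estimate $[w]_h$. On a ball $B=B(x,r)$ with $1\le r\le N$, we compare $w$ with the admissible field
\[
a(y)=(\na u-\D u)(x/N)\,y+\sum_m\eta_m(x)\big(S_my+\curl\Psi_m(y)\big).
\]
By \eqref{eta},
\[
|\na(w-a)|\le C\Big(\theta+\frac rN\Big)+C\frac rN\,g^{1/2}\qquad\text{on }B,
\]
and the last term is absent if all $\eta_m$ are constant on $B$. If they are not, $B$ meets $Q_N$ and is within distance $1$ of a good plane, so \eqref{good} applies. In both cases $(\fint_B|\na(w-a)|^2)^{1/2}\le C\theta+C_\theta r/N$. For $r\ge N$ we take $a=0$ and use $\int|\na w|^2\le CN^3$. By \eqref{gauge}, $[w]_h\le C\theta$ for $N$ large.

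By \eqref{R}, there is $\Psi$ with $\|\Psi\|_{H^2(Q_N)}^2\le C\theta^2N^3$ such that $w-\curl\Psi$ is admissible in $Q_N$. By \eqref{Feps}, there is $\chi\in C_c^\infty(NU)$, equal to $1$ near $NF^\eps$, with derivatives bounded uniformly in $N$. Then
\[
v^\eps(x)=\eps\big(w-\curl(\chi\Psi)\big)(x/\eps)
\]
belongs to $W^\eps$, and $\|v^\eps-u\|_{L^2}\le C\eps$. By \eqref{eta},
\[
\Big\|\D v^\eps-\sum_mc_m\big(S_m+(\D\curl\Psi_m)(\cdot/\eps)\big)\Big\|_{L^2(U)}\le C\theta .
\]
By the ergodic theorem and Proposition \ref{propcor}, the $L^2$ norm of the sum converges to a limit which is at most $(\int_UA^0\D u:\D u)^{1/2}+\sqrt5\,\kappa\|\D u\|_{L^2}$. It remains to take first $\kappa$ and then $\theta$ small.
\end{proof}

\subsection{Lower bound and conclusion}

\begin{proposition}\label{proplow}
Almost surely, if $v^\eps\in W^\eps$ and $v^\eps\rightharpoonup v$ in $H^1_0(U)$ along a sequence, then $\liminf\int_U|\D v^\eps|^2\ge\int_UA^0\D v:\D v$.
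\end{proposition}

\begin{proof}
We use a standard penalization. For a matrix $X$, let $q_k(X)=(1+k1_F)|\sym X|^2+k(\tr X)^2$. For $S\in\Sym$, let $G^k$ minimize $\E q_k(S+G)$ over $\mV$, and denote the minimum by $A_kS:S$. It is nondecreasing in $k$ and at most $A^0S:S$. Weak limit points of $(G^k)$ are competitors in \eqref{cell}, so $A_k\to A^0$.

The stress $\sigma=(1+k1_F)(S+\sym G^k)+k(\tr G^k)\,\mathrm{Id}$ is stationary, square integrable, symmetric and divergence-free. It satisfies $\E\sigma:S'=A_kS:S'$ for $S'\in\Sym$. On a given compact subset of $U$ and for $\eps$ small, \eqref{Feps} and the convexity of $q_k$ give
\[
|\D v^\eps|^2\ge2\sigma(\cdot/\eps):\na v^\eps-q_k(S+G^k)(\cdot/\eps).
\]
By the div-curl lemma and the ergodic theorem, the right-hand side converges in distributions to $2A_kS:\D v-A_kS:S$. So every weak-$*$ limit point of the measures $|\D v^\eps|^2dx$ has an absolutely continuous part with at least this density. The supremum over $k$ and over a countable dense set of matrices $S$ is $A^0\D v:\D v$.
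\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $J^0(v)=\int_UA^0\D v:\D v-(1-\lambda)\int_Uf\cdot v$. If $v^\eps\rightharpoonup v$ in $H^1_0(U)$, then $\int_{U\setminus F^\eps}f\cdot v^\eps\to(1-\lambda)\int_Uf\cdot v$. For bounded $f$ this follows from Rellich's theorem and the ergodic theorem, and the general case follows by density.

Let $\bar u$ be a weak limit point of $u^\eps$. Propositions \ref{propup} and \ref{proplow} and the minimality of $u^\eps$ give $J^0(\bar u)\le J^0(u)$ for all solenoidal $u\in C_c^\infty(U)$. As $U$ is Lipschitz, these fields are dense among the solenoidal fields of $H^1_0(U)$. Hence $\bar u=u^0$.
\end{proof}

\section{Discussion of the assumptions}\label{sec5}

\subsection{From the network to the fluid}

We use the following consequence of \cite{CM} and scaling. If $a\in H^1(B)$ is solenoidal in a ball $B$ of radius $r$, then $a=\curl\Psi$ with
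\begin{equation}\label{pot}
r^{-2}\|\Psi\|_{L^2(B)}+r^{-1}\|\na\Psi\|_{L^2(B)}+\|\na^2\Psi\|_{L^2(B)}\le C\big(r^{-1}\|a\|_{L^2(B)}+\|\na a\|_{L^2(B)}\big).
\end{equation}
For a regular suspension, let $B_I=B(x_I,2/\delta)$. This ball contains the $\delta'$-neighbourhood of $I$ and the balls $V_e$ of all gaps of $I$. The balls $B_I$ have bounded overlap.

\begin{lemma}\label{lemrig}
Consider a finite family of particles of a regular suspension, and the gaps joining two of them. Let $w\in H^1_{loc}(\R^3)$, $a_I\in H^1(B_I)$ and $a_e\in H^1(V_e)$ be solenoidal. Assume that $a_I$ equals a rigid motion $v_I$ on $I$, and that $a_e=v_I$ on $I\cap V_e$ for both particles $I$ joined by $e$. Then there is $\Psi\in H^2(\R^3)$ with $w-\curl\Psi=v_I$ on each particle of the family, and
\[
\|\Psi\|_{H^2}^2\le C\sum_I\|w-a_I\|_{H^1(B_I)}^2+C\sum_e\|w-a_e\|_{H^1(V_e)}^2 .
\]
\end{lemma}

\begin{proof}
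All cut-off functions below have bounded derivatives. By \eqref{pot}, write $w-a_e=\curl\Psi_e$ in $V_e$. Let $\zeta_e\in C_c^\infty(V_e)$ equal $1$ on $B(x_e,3\delta)$, and put $\Psi^1=\sum_e\zeta_e\Psi_e$. Then $w^1=w-\curl\Psi^1$ equals $a_e$ on $B(x_e,3\delta)$.

Next, write $w^1-a_I=\curl\Psi_I$ in $B_I$. For a gap $e$ of $I$, this curl vanishes on the star-shaped set $\mathring I\cap B(x_e,3\delta)$. So $\Psi_I=\na g_{I,e}$ there, with $g_{I,e}$ of zero mean. By (G2), this set is uniformly Lipschitz. Hence $g_{I,e}$ extends to $\R^3$ with $\|g_{I,e}\|_{H^3}\le C\|\Psi_I\|_{H^2(B_I)}$, see \cite[Chapter VI]{St}. The potential
\[
\Psi_I'=\Psi_I-\sum_e\na(\zeta_eg_{I,e})
\]
has the same curl as $\Psi_I$, and vanishes on each $\mathring I\cap B(x_e,3\delta)$.

Let $\chi_I$ be a cut-off function supported in the open $\delta'$-neighbourhood of $I$, equal to $1$ on $I\setminus\bigcup_eB(x_e,3\delta)$ and to $0$ on $\bigcup_eB(x_e,\delta)$. Then $\chi_I\Psi'_I=\Psi'_I$ on $\mathring I$. By (G2), $\chi_I$ vanishes on the other particles of the family. Thus $\Psi=\Psi^1+\sum_I\chi_I\Psi'_I$ satisfies $w-\curl\Psi=a_I=v_I$ on $I$. The estimate follows from \eqref{pot} and the bounded overlap.
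\end{proof}

\noindent
For a rigid motion $b$ with $R_e(b)<\infty$, Lemma \ref{lemlub} provides a solenoidal field $k_e[b]$ in $V_e$, equal to $b$ on $I$ and to $0$ on $J$, with $\|k_e[b]\|^2_{H^1(V_e)}\le CR_e(b)$.

\begin{proof}[Proof of Proposition \ref{propH1}]
Apply Lemma \ref{lemrig} to the family $F_{2N}$, with $w=Sx$, $a_I=Sx_I+u_I$ and $a_e=a_J+k_e[a_I-a_J]$. For $N$ large this gives
\[
|Q_N|\cost_N(Sx)\le C|S|^2N^3+C\inf_{\{u_I\}}\mE\big(F_{2N},\{u_I\},\{S(x_I-x_J)\}\big).
\]
By \eqref{H1} and Lemma \ref{lemstat}, there is a competitor in \eqref{cell}.
\end{proof}

\subsection{Sufficient conditions: proof of Theorem \ref{thm2}}

\subsubsection*{Cases a) and b)}

In case a), we bridge no gap, so that the clusters are single particles. We take $h(r)=r$ and work with the family $F_{2N}$.

In case b), we choose a gauge growing so slowly that \eqref{H3} remains true when the term of index $I$ is multiplied by $h(D_I+2/\delta)^2$. We work with the particles of all clusters that meet $Q_N$. For $N$ large, these clusters lie in $Q_{2N}$. Otherwise, $Q_{2N}$ would contain at least $cN$ points $x_I$ with $D_I\ge N$. This would contradict the bound $\sum_{x_I\in Q_{2N}}D_I^{8/3}\le CN^3$ given by the ergodic theorem.

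Let $[w]_h\le1$. For a cluster $\mC$, put $r_\mC=\diam\mC+2/\delta$ and $s_\mC=r_\mC^{3/2}h(r_\mC)$. Let $B_\mC$ be a ball of radius $r_\mC$ containing all $B_I$, $I\in\mC$. By the Sobolev--Poincar\'e inequality, there is a field $a_\mC$, admissible in $B_\mC$, with
\[
\|\na(w-a_\mC)\|_{L^2(B_\mC)}+\|w-a_\mC\|_{L^6(B_\mC)}\le Cs_\mC .
\]
Using H\"older's inequality and then $r_\mC\le C\,\sharp\mC$, we get
\begin{equation}\label{clu}
\sum_{I\in\mC}\|w-a_\mC\|_{H^1(B_I)}^2\le C(\sharp\mC)^{2/3}s_\mC^2\le C\,\sharp\mC\;r_\mC^{8/3}h(r_\mC)^2 .
\end{equation}
Let $v_I^0$ be the rigid motion of $a_\mC$ on $I\in\mC$.

Consider a gap $e$ which is not bridged, joining $I\in\mC$ to $J\in\mC'$. The ball $B(x_e,2/\delta)$ contains $I$ and $J$. In this ball there is an admissible field $a_e^0$ with $\|w-a_e^0\|_{H^1}\le C$. Let $v_{e,I}$ and $v_{e,J}$ be its rigid motions on $I$ and $J$. Comparing with $w$ on $I$ shows that $|v_I^0-v_{e,I}|_{x_e}\le Cs_\mC$, and likewise for $J$. Hence
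\[
b_e=(v_I^0-v_{e,I})-(v_J^0-v_{e,J})\qquad\text{satisfies}\qquad|b_e|_{x_e}\le C(s_\mC+s_{\mC'}).
\]

In case a) the $s_\mC$ are bounded, and \eqref{H2} provides $u_I$ with $\mE(F_{2N},\{u_I\},\{b_e\})\le CN^3$. In case b) we take $u_I=0$. We set $a_I=a_\mC+u_I$. We set $a_e=a_\mC$ for a bridged gap of $\mC$, and
\[
a_e=a_e^0+(v_J^0+u_J-v_{e,J})+k_e[b_e+u_I-u_J]
\]
for the other gaps. Lemma \ref{lemrig} applies with $v_I=v_I^0+u_I$. Together with \eqref{clu}, it bounds $|Q_N|\cost_N(w)$ by a constant times
\[
\sum_\mC\sharp\mC\;r_\mC^{8/3}h(r_\mC)^2+\sum_I|u_I|_{x_I}^2+\sum_{e\text{ not bridged}}\big(s_\mC^2+s_{\mC'}^2+R_e(b_e+u_I-u_J)\big).
\]
In case a) this is $O(N^3)$ by the choice of the $u_I$. In case b), each term of the last sum is at most $C\rho_e^{-1}(s_\mC^2+s_{\mC'}^2)$. The total is then $O(N^3)$ by the choice of $h$ and the ergodic theorem. Both bounds are uniform in $w$, which proves \eqref{R}.

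\subsubsection*{Case c)}

For a component $O$ of $F+B(0,\delta)$, let $r_O=\diam O+1$. Choose a gauge with $\E\,r_{O_0}^4h(r_{O_0})^2<\infty$. Each $O$ is a connected union of balls of radius $\delta$. As in case b), the ergodic theorem shows that for $N$ large all components meeting $Q_N$ lie in $Q_{2N}$.

Let $[w]_h\le1$, and let $B\supset O$ be a ball of radius $r=r_O$. By the Poincar\'e and Sobolev inequalities and \eqref{pot}, there is $\Psi_O$ such that $w-\curl\Psi_O$ is admissible in $B$ and
\[
\|\na^2\Psi_O\|_{L^2(B)}+\|\na\Psi_O\|_{L^6(B)}+r^{-1/2}\|\Psi_O\|_{L^\infty(B)}\le Cr^{3/2}h(r).
\]
Hence $\|\Psi_O\|_{H^2(O)}^2\le C|O|r^4h(r)^2$. Let $\chi$ be a cut-off function with bounded derivatives, equal to $1$ near $F$ and supported in $F+B(0,\delta/2)$. Put $\Psi=\chi\sum_O1_O\Psi_O$, the sum running over the components that meet $Q_N$. Then $w-\curl\Psi$ is admissible in $Q_N$, and
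\[
\|\Psi\|_{H^2}^2\le C\int_{Q_{2N}}r_{O_y}^4h(r_{O_y})^2\,dy=O(N^3).
\]
This ends the proof of Theorem \ref{thm2}.\qed

\subsection{Condition (H1) is not sufficient: proof of Theorem \ref{thm3}}

We use a truss that can follow every affine flow but resists bending. It is known from \cite{ASI,AS} that trusses can have an effective energy depending on second derivatives. Here the bars are chains of nearly touching balls, and the truss is repeated at infinitely many scales.

\subsubsection*{A ladder}

In the plane $\{x_3=0\}$, let $\mathbf p=(\frac12,1+\frac{\sqrt3}2)$. For $n\in\Z$, consider the joints
\[
z_n^1=n\mathbf p,\qquad z_n^2=z_n^1+(1,0),\qquad z_n^3=z_n^1+\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad z_n^4=z_n^3+(1,0).
\]
The five unit segments between these points form a braced rhombus. It is tied to the next one by two \emph{links} $[z_n^3,z_{n+1}^1]$ and $[z_n^4,z_{n+1}^2]$, which are unit segments parallel to $e_2$. All these segments are called bars. Given velocities $v$ of the joints, the stretching rate of a bar $[z,z']$ is the component of $v(z)-v(z')$ along the bar.

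Suppose that the bars of three consecutive rhombi, and the links between them, are not stretched. Each rhombus then moves rigidly in the plane, so on it $v_2$ is an affine function of $x_1$. The links force consecutive affine functions to agree at two values of $x_1$. So the three functions coincide, and
\begin{equation}\label{second}
v_2(z_{n+1}^1)-2v_2(z_n^1)+v_2(z_{n-1}^1)
\end{equation}
vanishes. By linear algebra, for arbitrary velocities, \eqref{second} is a fixed linear combination of the stretching rates of these bars.

\subsubsection*{The suspension}

For an integer $m\ge20$, set
\[
s=2^m,\qquad\ell=\lfloor s/m^2\rfloor,\qquad\rho=s^{-2}m^{-7},\qquad L=\ell(2+\rho),\qquad N=m^2s .
\]
Take the ladder and its translates by $3\Z e_1$, and dilate them by $L$. Divide each bar into $\ell$ equal parts, and center a unit ball at each joint and each point of subdivision. We call the result a \emph{sheet} of parameter $m$.

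Two balls of a sheet are at distance $\rho$ if they are consecutive on a bar, or if they are the two neighbours of a joint on bars making an angle of $60^\circ$. The latter case only occurs inside a rhombus. All other angles are at least $90^\circ$, and all other distances exceed $2\sqrt2-2$.

Let $m_1\ge20$ and $m_{k+1}\ge2m_k$ be integers, to be chosen later. Let $\zeta$ be a Haar distributed $2$-adic integer, and let $t_0$ be independent of $\zeta$ and uniform in $[0,4)$. In the plane $\{x_3=4n+t_0\}$, $n\in\Z$, we place:
\begin{itemize}
\item a sheet of parameter $m_k$, if the $2$-adic valuation of $n+\zeta$ is $m_k$;
\item its mirror image under $x_1\leftrightarrow x_2$, if this valuation is $m_k+1$;
\item nothing otherwise.
\end{itemize}
Each sheet is shifted in its plane by an independent vector, uniform in a period cell. The resulting set $F$ is stationary. It is ergodic, already under translations along $e_3$, because the product of the $2$-adic odometer and a Bernoulli shift is ergodic.

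The mean number of balls of parameter $m$ per unit volume is at most $C/(\ell s)$. Since $\rho^{-1}|\ln\rho|^{-10}/(\ell s)\le C/m$ and $\sum1/m_k<\infty$, item i) holds.

\subsubsection*{Proof of (H1)}

Let $S\in\Sym$ with $|S|\le1$. Choose $\vartheta,\beta\in\R$ such that $\vartheta\,e_3\times\mathbf p+\beta e_1$ is the projection of $S\mathbf p$ on $\{x_3=0\}$. Consider one ladder, and let $o$ be its joint $z_0^1$. Its $n$-th cell consists of the balls of the $n$-th rhombus and of the two links that follow, except their far ends. To a ball $I$ of this cell we give the translation velocity
\[
v_I=So+\vartheta\,e_3\times(x_I-o)+nL\beta e_1+\big(S(x_I-o)\cdot e_3\big)e_3 .
\]
As $x_I-o=nL\mathbf p+O(L)$, the translation $u_I=v_I-Sx_I$ satisfies $|u_I|\le C\ell$. For every gap, $(v_I-v_J)\cdot n_e=0$. This is clear inside a cell, and between two cells one has $n_e=\pm e_2$. Mirror sheets are treated in the same way.

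Thus each ball contributes at most $C\ell^2|\ln\rho|$ to the energy in \eqref{H1}. As $\ell^2|\ln\rho|/(\ell s)\le C/m$, the ergodic theorem gives \eqref{H1}. Item ii) follows from Proposition \ref{propH1}.

\subsubsection*{Jamming}

Let $m=m_k$ and $\eps=\eps_k=1/N$. The field $\hat u=Nu^\eps(\cdot/N)$ satisfies $\int|\na\hat u|^2\le CN^3$. Let $\Gamma$ be the set of all joints $z_n^1$ in the unreflected sheets of parameter $m$. These sheets are $8s$ apart. So the prisms
\[
T_z=z+[0,L)\mathbf p+[0,3L)e_1+[0,8s)e_3,\qquad z\in\Gamma,
\]
tile $\R^3$. The boxes $K_z=z+(-10L,10L)^2\times(-9s,9s)$ have bounded overlap, and $K_z$ contains $T_z$ and $B_z=B(z,10L)$. Fix $U'\Subset U$, and consider the $z$ such that $T_z$ meets $NU'$. For $k$ large, $\hat u$ is admissible in $K_z$. Put $\mathcal D_z=\int_{K_z}|\na\hat u|^2$.

Let $y_z$ be the mean of $\hat u_2$ over the $\ell$ centers $z-i(2+\rho)e_2$, $0\le i<\ell$, which lie on the link ending at $z$. Call $(\hat u(x_I)-\hat u(x_J))\cdot n_e$ the squeezing rate of the gap $e$. The stretching rate of a bar is, up to signs, a sum of at most $\ell$ squeezing rates, and so is $y_z-\hat u_2(z)$. By the property of \eqref{second}, the Cauchy--Schwarz inequality and Lemma \ref{lemlow},
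\begin{equation}\label{jam1}
|y_{z+L\mathbf p}-2y_z+y_{z-L\mathbf p}|^2\le C\ell\rho\,\mathcal D_z .
\end{equation}

We now compare $y_z$ with $\hat u_2$. For $1\le2^i\le\ell$, let $y^{(i)}$ be the mean, over the same $\ell$ centers $x$, of $\fint_{B(x,2^i)}\hat u_2$. By rigidity, $y^{(0)}=y_z$. The balls $B(x,2^i)$ overlap at most $C2^i$ times, so Poincar\'e's inequality gives
\[
|y^{(i)}-y^{(i-1)}|^2\le\frac C\ell\sum_x2^{-i}\int_{B(x,2^i)}|\na\hat u|^2\le\frac C\ell\,\mathcal D_z .
\]
The same bound holds for the difference between the last $y^{(i)}$ and $\fint_{B_z}\hat u_2$. There are at most $m$ steps, whence $|y_z-\fint_{B_z}\hat u_2|^2\le Cm^2\mathcal D_z/\ell$. The Poincar\'e constant of $K_z$ is at most $Cs$, and $|K_z|/|B_z|\le Cm^2$. We deduce
\begin{equation}\label{jam2}
\int_{K_z}|\hat u_2-y_z|^2\le Cm^2s^2\,\mathcal D_z .
\end{equation}

Let $Y^\eps=\eps y_z$ on $\eps T_z$. Summing \eqref{jam2} and \eqref{jam1} over $z$, we find
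\begin{gather*}
\|Y^\eps-u_2^\eps\|_{L^2(U')}^2\le C\frac{m^2s^2}{N^2}=\frac C{m^2},\\
\Big\|\frac{Y^\eps(\cdot+\eps L\mathbf p)-2Y^\eps+Y^\eps(\cdot-\eps L\mathbf p)}{(\eps L)^2}\Big\|_{L^2(U')}^2\le C\frac{\rho N^2s}\ell\le\frac Cm .
\end{gather*}
Since $\eps L\to0$, every weak limit point $u$ of $(u^{\eps_k})$ satisfies $(\mathbf p\cdot\na)^2u_2=0$ in $U$. Testing with $u_2\in H^1_0(U)$ gives $\mathbf p\cdot\na u_2=0$, and so $u_2=0$. The mirror sheets give $u_1=0$. Then $\pa_3u_3=\dv u=0$, and $u=0$. Thus $u^{\eps_k}\rightharpoonup0$.

\subsubsection*{Choice of the parameters}

Suppose that $m_1,\dots,m_k$ have been chosen. They determine the law of the union $F^{(k)}$ of the sheets with these parameters. Its gaps are bounded below, so it homogenizes by Corollary \ref{cor}. Let $u^\eps_k$ be the solution for $F^{(k)}$, and let $u^0_k$ be its limit. Choose $\eps'_k\le2^{-k}$ such that
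\[
P\big(\|u_k^{\eps'_k}-u_k^0\|_{L^2}>2^{-k}\big)\le2^{-k}.
\]
Then choose $m_{k+1}$ so large that, with probability at least $1-2^{-k}$, no plane of valuation at least $m_{k+1}$ meets $U/\eps'_k$. On this event $u^{\eps'_k}=u_k^{\eps'_k}$. By the Borel--Cantelli lemma, $u^{\eps'_k}-u_k^0\to0$ in $L^2$ almost surely.

Finally, the volume fractions of the $F^{(k)}$ tend to $\lambda$. Their effective viscosities are nondecreasing and bounded by $A^0$. They tend to $A^0$, because weak limit points of their correctors are competitors in \eqref{cell} for $F$. Hence $u_k^0\to u^0$, and item iii) is proved.\qed

\appendix
\section{Lubrication estimates}

Both estimates below are classical, and we include proofs for completeness. The cut-off of a vector potential in the gap follows \cite{GH,Du}.

\begin{lemma}\label{lemlub}
Let $e$ be a gap as in (G2), and let $b$ be a rigid motion with $R_e(b)<\infty$. There is a solenoidal field $k_e[b]\in H^1(V_e)$, equal to $b$ on $I\cap V_e$ and to $0$ on $J\cap V_e$, with $\|k_e[b]\|^2_{H^1(V_e)}\le CR_e(b)$.
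\end{lemma}

\begin{proof}
If $\rho_e=0$ then $b=0$, and we take $k_e[b]=0$. Otherwise write $b=v+\varpi\times x$ in the local coordinates, taken positively oriented. Then $b=\curl\Psi$, with
\[
\Psi=(v_2z,-v_1z,0)+\tfrac12v_3(-x_2,x_1,0)-\tfrac12|x|^2\varpi .
\]
Let $H=\rho_e/2+\delta'|x'|^2$. Let $\chi=\chi_0((z-\varphi_e)/H)$, where $\chi_0$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Set $k_e[b]=\curl(\chi\Psi)$. This field equals $b$ or $0$ outside the layer $\{|z-\varphi_e|<H\}$. In the layer, $|z|+|x|^2\le CH$, $|\na\chi|\le C/H$ and $|\na^2\chi|\le C/H^2$. Therefore
\[
|k_e[b]|+|\na k_e[b]|\le C\Big(\frac{|v_3||x'|}{H^2}+\frac{|b|_{x_e}}H\Big).
\]
The integral of the square over the layer is at most $C\int_{|x'|<1}(|v_3|^2H^{-2}+|b|_{x_e}^2H^{-1})\,dx'$, which is at most $CR_e(b)$.
\end{proof}

\begin{lemma}\label{lemlow}
Let $I,J$ be unit balls with centers $x_I,x_J$, at distance $\rho\in(0,10^{-3})$. If $u\in H^1(B(x_e,3))$ is solenoidal and rigid on $I$ and on $J$, then
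\[
|(u(x_I)-u(x_J))\cdot n_e|^2\le C\rho\int_{B(x_e,3)}|\na u|^2 .
\]
\end{lemma}

\begin{proof}
Let $V=(u(x_I)-u(x_J))\cdot n_e$. Subtracting the rigid motion of $J$ does not change $V$, and increases the integral by at most a constant factor. So we may assume that $u=0$ on $J$. For $t<\sqrt\rho$, consider the region between the two balls inside the cylinder $\{|x'|<t\}$. The flux of $u$ through its top is $\pi t^2V$. Hence the flux through its lateral boundary $\Sigma_t$ is $-\pi t^2V$. The height of $\Sigma_t$ is at most $3\rho$. The Cauchy--Schwarz inequality and Poincar\'e's inequality in $z$ give $t^3V^2\le C\rho^3\int_{\Sigma_t}|\pa_zu|^2$ for almost every $t$. We conclude by integrating over $t\in(0,\sqrt\rho)$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AS} {\sc H. Abdoul-Anziz and P. Seppecher}, {\em Homogenization of periodic graph-based elastic structures}, J. \'Ec. polytech. Math., 5 (2018), pp.~259--288.

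\bibitem{ASI} {\sc J.-J. Alibert, P. Seppecher, and F. dell'Isola}, {\em Truss modular beams with deformation energy depending on higher displacement gradients}, Math. Mech. Solids, 8 (2003), pp.~51--73.

\bibitem{BS} {\sc P. Bella and M. Sch\"affner}, {\em Quenched invariance principle for random walks among random degenerate conductances}, Ann. Probab., 48 (2020), pp.~296--316.

\bibitem{BBP} {\sc L. Berlyand, L. Borcea, and A. Panchenko}, {\em Network approximation for effective viscosity of concentrated suspensions with complex geometry}, SIAM J. Math. Anal., 36 (2005), pp.~1580--1628.

\bibitem{Bo} {\sc J.-M. Bony}, {\em Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup., 14 (1981), pp.~209--246.

\bibitem{BC} {\sc M. Briane and J. Casado-D\'iaz}, {\em A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian}, J. Differential Equations, 260 (2016). arXiv:1501.02152.

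\bibitem{CM} {\sc M. Costabel and A. McIntosh}, {\em On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z., 265 (2010), pp.~297--320.

\bibitem{Du} {\sc M. Duerinckx}, {\em Effective viscosity of random suspensions without uniform separation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 39 (2022). arXiv:2008.13188.

\bibitem{DG1} {\sc M. Duerinckx and A. Gloria}, {\em Corrector equations in fluid mechanics: effective viscosity of colloidal suspensions}, Arch. Ration. Mech. Anal., 239 (2021). arXiv:1909.09625.

\bibitem{DG2} {\sc M. Duerinckx and A. Gloria}, {\em Continuum percolation in stochastic homogenization and the effective viscosity problem}, Arch. Ration. Mech. Anal., 247 (2023). arXiv:2108.09654.

\bibitem{DG3} {\sc M. Duerinckx and A. Gloria}, {\em Effective viscosity of semi-dilute suspensions}. arXiv:2301.00165.

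\bibitem{GG} {\sc D. G\'erard-Varet and A. Girodroux-Lavigne}, {\em Homogenization of stiff inclusions through network approximation}, Netw. Heterog. Media, 17 (2022). arXiv:2106.06299.

\bibitem{GH} {\sc D. G\'erard-Varet and M. Hillairet}, {\em Computation of the drag force on a sphere close to a wall: the roughness issue}, ESAIM Math. Model. Numer. Anal., 46 (2012), pp.~1201--1224.

\bibitem{IM} {\sc K. It\^o and H. P. McKean}, {\em Potentials and the random walk}, Illinois J. Math., 4 (1960), pp.~119--132.

\bibitem{JKO} {\sc V. V. Jikov, S. M. Kozlov, and O. A. Oleinik}, {\em Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{St} {\sc E. M. Stein}, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
}

\end{document}
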